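# A short proof of the sharp bounds for the fractional chromatic number of high-girth degenerate graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Dhawan and Noel proved that $d$-degenerate $C_4$-free graphs have fractional chromatic number at most $(1+o(1))d/\log d$, and that this is sharp for every fixed girth. We give short, self-contained proofs of both statements, including the algorithm and the explicit bound on the order of the extremal graphs. The upper bound comes from expanding one product. The lower bound comes from a first-moment estimate and the convexity of one quadratic form.

## 1. Introduction

A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbours. The *fractional chromatic number* $\chi_f(G)$ is the least $k$ for which some random independent set contains each vertex with probability at least $1/k$. An *$(\alpha,q)$-colouring* is a list of $q$ independent sets that covers each vertex at least $\alpha q$ times. Logarithms are natural, $[n]=\{1,\dots,n\}$, $H_n=\sum_{j\le n}1/j$, and $W(d)$ is defined by $W(d)e^{W(d)}=d$.

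Martinsson and Steiner [7, 8] proved that $\chi_f(G)\le(4+o(1))d/\log d$ for triangle-free $d$-degenerate graphs, and conjectured that the best constant is $1$. Allen, Dhawan and Noel proved the conjectured upper bound for $C_4$-free graphs and the conjectured lower bound for every girth. Their main theorem has the following two parts.

**Theorem A** ([1, Theorem 1.3]). *For every $0<\varepsilon<1$ there is $d_0$ such that, for $d\ge d_0$, every $n$-vertex $d$-degenerate $C_4$-free graph $G$ satisfies $\chi_f(G)\le(1+\varepsilon)d/\log d$. Moreover, a randomized $\mathrm{poly}(n,d)$-time algorithm finds, with high probability, a $\big((1-\varepsilon)\frac{\log d}{d},q\big)$-colouring of $G$ with $q=\Theta_\varepsilon(d\log n/\log d)$.*

**Theorem B** ([1, Theorem 1.4]). *Let $g\ge4$, $0<\delta<1$ and $n\ge d\ge2$ satisfy*
$$\frac1{g-1}\binom{2g-4}{g-2}d^{g-1}\le\delta\,\frac n{H_n^2}.\tag{1}$$
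*Then there is a $d$-degenerate graph $G$ with at most $n$ vertices and girth at least $g$ such that $\chi_f(G)\ge(1-\delta)\dfrac d{W(d)+1}$.*

### Earlier proofs

The proof of Theorem A in [1] runs a weight process with "bad" vertices and equalizing coin flips. It bounds a second moment using an auxiliary supermartingale, which is verified case by case. The proof of Theorem B constructs a fractional clique with harmonic weights in the uniform attachment graph. It needs an inequality for these weights proved by induction, an optimization over the sizes of independent sets, a Catalan recursion to count cycles, and a weighted deletion argument.

Dhawan, Li, Methuku, Vo and Yuan [4] extended both bounds to hypergraphs and simplified both proofs.

- For the upper bound, they freeze the weights of bad vertices. This removes the coin flips and streamlines the second-moment analysis. They write the proof for girth at least $5$ and note that it adapts to the $C_4$-free case.
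- For the lower bound, they replace the Catalan recursion by Schur's test. They keep the harmonic weights, the inequality for them, and the weighted deletion. Their result is stated for sufficiently large $d$ and $n$.

According to [4], Yu and Zhang independently proved the hypergraph upper bound by sampling in the style of [8]. We know their work only from that account.

Kuang, Lin and Wang [6] proved that $\chi_f(G)\le d/(\log d-16t\log\log d)$ for $K_{t,t}$-free $d$-degenerate graphs and large $d$. They use the process of [1], a change of measure, a stopping time and Doob's inequality. They also lowered the constant for triangle-free graphs to $2.85$.

### What is new

Our contribution is a simpler proof of each part. The proofs give the following slightly stronger statements, from which we deduce Theorems A and B.

**Theorem 1.** *Let $G$ be a $d$-degenerate $C_4$-free graph, where $d\ge e^{10}$. The one-pass rule (2) below produces an independent set $I$ such that, for every vertex $v$,*
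$$\Pr(v\in I)\ge\frac{\log d-3\log\log d-3}{d}.$$

**Theorem 2.** *For all integers $d\ge2$, $g\ge4$ and $n\ge1$, there is an $n$-vertex $d$-degenerate graph of girth at least $g$ whose fractional chromatic number $k$ satisfies*
$$d\le k(\log k+1+\eta),\qquad\text{where}\quad\eta=\frac{(4d)^{g-1}H_n}{3(g-1)\,n}.$$

For Theorem 1, we cap the *selection probability* and never cap or freeze the *weight*. Each weight then remains a product of mean-one factors, and its second moment is bounded by multiplying out. There are no bad vertices, equalizing coin flips, auxiliary processes or cases.

For Theorem 2, we construct no fractional clique. We evaluate a first-moment bound at the random independent set supplied by a fractional colouring. Convexity then lets us replace this set by its mean, which is a constant vector. This removes the harmonic weights, the inequality for them, the optimization over set sizes and all tail estimates. No vertices are deleted, and the identity that gives convexity also bounds the number of short cycles.

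Several ingredients are borrowed. The rule "zero the weight or boost it" goes back to Johansson (see [9, Chapter 13]) and was applied to degenerate graphs in [7, 8, 3]. The use of a second moment, of uniform attachment, and of a trace to count cycles is from [1]. Bounding that trace through a matrix norm is from [4]. Rejecting edges that close short cycles is the usual random greedy device, as in [5]. The identity behind (5) is the one that Brown, Halmos and Shields [2] used to study the Cesàro operator.

### A fact used in both proofs

Consider a finite random process and nonnegative random variables $Y_1,\dots,Y_m$, where $Y_s$ is determined by the first $s$ steps.

> **Product rule.** If each $Y_s$ has conditional mean $1$ given the first $s-1$ steps, then $\mathbb E[Y_1\cdots Y_m]=1$. If each conditional mean is at most $1$, then $\mathbb E[Y_1\cdots Y_m]\le1$.

To see this, condition on the first $m-1$ steps and use induction.

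## 2. The upper bound

**Proof of Theorem 1.** Fix a degeneracy order, and let $N_v$ be the set of earlier neighbours of $v$. Let $\lambda>0$ and $0<\tau<1$ be parameters, and put $c=1/(1-\tau)$. Go through the vertices in order, putting $v$ into $I$ with probability $p_v$, where
$$p_v=\min\{\tau,\ \lambda Z(N_v)\},\qquad Z_u=\frac{\mathbf 1[u\notin I]}{1-p_u},\qquad Z(S)=\prod_{u\in S}Z_u.\tag{2}$$
If an earlier neighbour of $v$ lies in $I$, then $p_v=0$. So $I$ is independent. Each $Z_u$ has conditional mean $1$ given the earlier choices, so the product rule gives
$$\mathbb E\,Z(S)=1\qquad\text{for every fixed vertex set }S.\tag{3}$$

Fix $v$ and write $N=N_v$. Since no $4$-cycle passes through $v$, the sets $N_u$ for $u\in N$ are pairwise disjoint, and each meets $N$ in at most one vertex. Every factor $Z_x$ is at most $c$. Hence, for $u\in N$,
$$Z_u\le1+\frac{p_u}{1-p_u}\le1+c\lambda Z(N_u)\le1+c^2\lambda\,Z(N_u\setminus N).$$
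Multiplying out and using disjointness,
$$Z(N)^2\le Z(N)\prod_{u\in N}\big(1+c^2\lambda\,Z(N_u\setminus N)\big)=\sum_{U\subseteq N}(c^2\lambda)^{|U|}\,Z\Big(N\cup\bigcup_{u\in U}N_u\Big).$$
By (3), it follows that $\mathbb E[Z(N)^2]\le(1+c^2\lambda)^{|N|}\le e^{c^2\lambda d}$. Since $\min\{\tau,x\}\ge x-x^2/\tau$ for $x\ge0$, we get
$$\Pr(v\in I)=\mathbb E\,p_v\ge\lambda\Big(1-\frac\lambda\tau\,e^{c^2\lambda d}\Big).\tag{4}$$

Now put $L=\log d$, $\tau=1/L$ and $\lambda=(1-\tau)^2(L-3\log L)/d$. Then $0<\lambda\le L/d$ and $e^{c^2\lambda d}=d/L^3$, so the bracket in (4) is at least $1-1/L$. Therefore
$$\Pr(v\in I)\ge\Big(1-\frac1L\Big)^3\,\frac{L-3\log L}d\ge\frac{L-3\log L-3}d.\qquad\blacksquare$$

**Proof of Theorem A.** For $d\ge d_0(\varepsilon)$, Theorem 1 gives $\Pr(v\in I)\ge(1-\varepsilon/2)\frac{\log d}d$ for every $v$. Since $1/(1-\varepsilon/2)\le1+\varepsilon$, the bound on $\chi_f(G)$ follows.

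For the algorithm, assume $n\ge2$. Find a degeneracy order by repeatedly removing a vertex of minimum degree and reversing the order of removal. Run (2) independently
$$q=\lceil16\varepsilon^{-2}d\log n/\log d\rceil$$
times. Each run takes $O(nd)$ arithmetic operations.

Put $\mu=q\log d/d$. The number of runs that select a given vertex dominates a binomial variable with mean $(1-\varepsilon/2)\mu$. For a binomial variable $X$, Chernoff's bound states that $\Pr(X\le\mathbb EX-t)\le e^{-t^2/(2\mathbb EX)}$. So the vertex is selected fewer than $(1-\varepsilon)\mu$ times with probability at most $e^{-\varepsilon^2\mu/8}\le n^{-2}$. Hence the $q$ sets form the required colouring with probability at least $1-1/n$. $\blacksquare$

The algorithm can also be run in polynomially many bit operations. Round each $p_v$ down, by at most $d^{-2}$, to a nonnegative number with $O(\log d)$ bits, and use the rounded value in $Z_v$. Then (3) and the second-moment bound still hold, (4) loses at most $d^{-2}$, and each $Z(N_v)$ is a rational number with $O(d\log d)$ bits.

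**Remark (girth at least $5$).** If triangles are also excluded, no cap is needed and the second moment can be computed exactly. Put $w_v=\lambda Z(N_v)$, and take $p_v=w_v/(1+w_v)$ in (2). Then (3) still holds, and $Z_u^2=Z_u(1+\lambda Z(N_u))$. The set $N_v$ and the sets $N_u$ for $u\in N_v$ are now pairwise disjoint, so the same expansion gives $\mathbb E[w_v^2]=\lambda^2(1+\lambda)^{|N_v|}$. By Cauchy–Schwarz,
$$\lambda^2=(\mathbb E\,w_v)^2\le\mathbb E[p_v]\cdot\mathbb E[w_v+w_v^2].$$
Thus every $d$-degenerate graph of girth at least $5$ satisfies
$$\chi_f(G)\le\frac1\lambda+(1+\lambda)^d\qquad\text{for all }\lambda>0.$$
Taking $\lambda=(\log d-2\log\log d)/d$ gives $\chi_f(G)\le(1+o(1))d/\log d$.

## 3. The lower bound

**Proof of Theorem 2.** Start with the empty graph on $[n]$. For $j=1,\dots,n$ in turn, vertex $j$ makes $d$ successive *proposals*. Each proposal picks $i\in[j]$ uniformly and independently. It is *rejected* if $i$ is at distance at most $g-2$ from $j$ in the current graph, which includes the case $i=j$. Otherwise the edge $ij$ is added.

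Every outcome $G$ is a simple $d$-degenerate graph of girth at least $g$. Let $k$ be the largest value of $\chi_f(G)$ over all outcomes. We show that $d\le k(\log k+1+\eta)$.

**Step 1: a matrix identity.** Let $C$ be the $n\times n$ matrix of proposal probabilities, so $C_{ji}=1/j$ for $i\le j$ and $C_{ji}=0$ otherwise. Put $Q(x)=x^{\mathsf T}Cx$ and $A=CC^{\mathsf T}$. Then
$$A_{ij}=\frac{\min\{i,j\}}{ij}=\frac1{\max\{i,j\}},\qquad\text{so}\qquad C+C^{\mathsf T}=A+\operatorname{diag}\big(1,\tfrac12,\dots,\tfrac1n\big).$$
This identity and Cauchy–Schwarz give, for all $x\in\mathbb R^n$,
$$\|C^{\mathsf T}x\|^2\le2Q(x)\le2\|C^{\mathsf T}x\|\,\|x\|.\tag{5}$$
So the quadratic form $Q$ is nonnegative, and hence **convex**. Also $\|C^{\mathsf T}x\|\le2\|x\|$, so the eigenvalues of $A$ lie in $[0,4]$. Therefore, for $r\ge1$,
$$\operatorname{tr}A^r\le4^{r-1}\operatorname{tr}A=4^{r-1}H_n.$$

**Step 2: few proposals are rejected.** Let $R$ be the number of rejected proposals. Consider the multigraph of all proposals, counting loops and parallel pairs as cycles of lengths $1$ and $2$. Each rejected proposal is the last-proposed edge of a cycle of length less than $g$. So $R$ is at most the number of such cycles.

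Fix distinct vertices $v_1,\dots,v_r$, and put $v_{r+1}=v_1$. An edge $v_av_{a+1}$ must come from one of the $d$ proposals of $\max\{v_a,v_{a+1}\}$, and each of these produces it with probability $A_{v_av_{a+1}}$. The edges of a cycle come from distinct proposals, which are independent. Each $r$-cycle has $r$ possible starting vertices, so the expected number of $r$-cycles is at most $d^r\operatorname{tr}(A^r)/r$. Thus
$$\mathbb E\,R\le H_n\sum_{r=1}^{g-1}\frac{(4d)^r}{4r}\le H_n\,\frac{(4d)^{g-1}}{3(g-1)}=\eta n,\tag{6}$$
because each term of the sum is at least $2d\ge4$ times the preceding one.

**Step 3: the first moment.** For a proposal $s$, let $\rho_s$ be the conditional probability that it is rejected, given the earlier proposals. For $S\subseteq[n]$, let $\rho(S)$ be the sum of $\rho_s$ over the proposals made by vertices of $S$. Then $\mathbb E\,\rho([n])=\mathbb E\,R$.

Fix $S$. Given the past, a proposal $s$ made by $j\in S$ adds an edge inside $S$ with probability at least
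$$a_s=\frac{|S\cap[j]|}j-\rho_s.$$
So the variable $e^{a_s}\,\mathbf 1[s\text{ adds no edge inside }S]$ has conditional mean at most $e^{a_s}(1-a_s)\le1$. The sum of $a_s$ over the proposals made by vertices of $S$ is $dQ(\mathbf 1_S)-\rho(S)$. The product rule therefore gives
$$\mathbb E\Big[\mathbf 1[S\text{ is independent in }G]\;e^{dQ(\mathbf 1_S)-\rho(S)}\Big]\le1.\tag{7}$$

**Step 4: averaging over a fractional colouring.** Put $p=1/k$. Every outcome $G$ has a random independent set that contains each vertex with probability at least $p$. By discarding vertices at random, we can make each of these probabilities exactly $p$. Run the process, and then sample such a set $I$ in the resulting graph.

Multiply (7) by $p^{|S|}$ and sum over all $S\subseteq[n]$. Since $I$ is always one of the independent sets of $G$,
$$\mathbb E\Big[p^{|I|}e^{dQ(\mathbf 1_I)-\rho(I)}\Big]\le\sum_{S\subseteq[n]}p^{|S|}=(1+p)^n\le e^{pn}.$$
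By Jensen's inequality,
$$\mathbb E|I|\cdot\log p+d\,\mathbb E\,Q(\mathbf 1_I)-\mathbb E\,\rho(I)\le pn.\tag{8}$$
Conditionally on all the proposals, each vertex lies in $I$ with probability $p$. Hence $\mathbb E|I|=pn$, and $\mathbb E\,\rho(I)=p\,\mathbb E\,R\le p\eta n$ by (6). Since $Q$ is convex and each row of $C$ sums to $1$,
$$\mathbb E\,Q(\mathbf 1_I)\ge Q(p,\dots,p)=p^2n.$$
Substituting into (8) and dividing by $pn$ gives $\log p+dp-\eta\le1$. This is the inequality $d\le k(\log k+1+\eta)$. $\blacksquare$

**Proof of Theorem B.** Take the graph from Theorem 2, and write $t=d/k$ and $W=W(d)$. Since $\log d=W+\log W$, the theorem says that
$$t+\log t\le W+\log W+1+\eta.$$
If $t\ge W$, this gives $t\le W+1+\eta$. The same bound is trivial if $t<W$.

It remains to bound $\eta$. Put $m=g-2\ge2$. Since $\frac1{m+1}\binom{2m}m\ge2$ and $d\ge2$, hypothesis (1) gives $n\ge2^{m+2}$. As $H_{2^a}\ge1+a/2$, we get $H_n\ge2+m/2\ge2\sqrt m$. The standard estimate $\binom{2m}m\ge4^m/(2\sqrt m)$ then gives $\binom{2m}mH_n\ge4^m$. Using (1) again, and $W\ge W(2)>1/3$,
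$$\eta\le\frac{4^{m+1}}{3\binom{2m}mH_n}\,\delta\le\frac43\,\delta\le\delta(W+1).$$
Therefore
$$k=\frac dt\ge\frac d{(1+\delta)(W+1)}\ge(1-\delta)\frac d{W+1}.\qquad\blacksquare$$
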